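# A short proof of Mnëv's combinatorial model for BPL(X)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mnëv proved that the triangulations of a compact PL manifold $X$, with combinatorial assemblies as morphisms, form a category with classifying space $B\mathrm{PL}(X)$, and that the same holds for ball complexes. We give a short proof of both statements using only basic PL topology and the standard homotopy theory of categories. We also show that triangulations can be replaced by any class of ball complexes that contains a subdivision of every ball complex.

## 1. Introduction

All polyhedra, manifolds, balls, homeomorphisms and bundles are piecewise linear. Let $X$ be a compact manifold, possibly with boundary, and let $\mathrm{PL}(X)$ be its simplicial group of homeomorphisms. For a finite poset $P$, write $|P|$ for the realization of its order complex.

A *ball complex* is a finite partition of a compact polyhedron into open cells $c$, such that each closure $\bar c$ is a ball with interior $c$ and its boundary $\partial c$ is a union of cells. We identify a ball complex, and in particular a simplicial complex, with its face poset $Q$. The polyhedron is then $|Q|$, and $\bar c=|Q_{\le c}|$. One ball complex *subdivides* another on the same polyhedron if each of its open cells lies in an open cell of the other.

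An *assembly* $f\colon P\to Q$ is an order-preserving map for which some homeomorphism $|P|\to|Q|$ carries each open cell $c$ into $f(c)$. Such a homeomorphism *realizes* $f$. Let $\mathfrak R=\mathfrak R(X)$ be the category of ball complexes homeomorphic to $X$ and their assemblies. Let $\mathfrak T=\mathfrak T(X)$ be its full subcategory of simplicial complexes. Both are essentially small.

**Theorem A** (Mnëv [M1]). $B\mathfrak R(X)\simeq B\mathrm{PL}(X)$.

**Theorem B** (Mnëv [M1]). $B\mathfrak T(X)\simeq B\mathrm{PL}(X)$.

### Previous work

Anderson and Mnëv announced Theorem B in [AM]. Their plan relied on a claimed proof that common stellar subdivisions exist, which turned out to be flawed. Adiprasito and Pak [AP] have since given a proof of that existence statement, but it is not needed here.

The only complete proof of Theorems A and B that I know is [M1, §§3–16]. It deforms families of homeomorphisms into a special form, using Alexandroff presheaves, graph systems and a multiparameter version of Hudson's fragmentation of isotopies.

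In [M1, §1.2], Mnëv describes the proof he would have preferred, modelled on Steinberger's classification of PL fibrations [S]. A diagram of assemblies gives a bundle by taking iterated mapping cylinders. A triangulated bundle gives a diagram of assemblies by taking dual cells in the fibres. These constructions come from work of Cohen [C1] and Hatcher [H]. Going from a bundle to a diagram and back recovers the bundle; see also [M2]. What was missing was a direct concordance for the opposite composite.

### What is new

1. We construct the missing concordance (Lemma 3(c)). Intersecting the dual cells with the original cells gives a common subdivision of the two diagrams, and this subdivision is functorial. Such intersections are classical for a single complex; see for example [DR, §5].
2. We deduce Theorem B by an induction on connectivity whose only geometric step is cutting one cell in two (§4).
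3. We prove the following extension of Theorem B (§5).

**Theorem B′.** *Let $\mathcal C\subset\mathfrak R(X)$ be a full subcategory such that every object of $\mathfrak R(X)$ receives an assembly from an object of $\mathcal C$. Then $B\mathcal C\simeq B\mathrm{PL}(X)$.*

This applies, for instance, to flag triangulations, balanced triangulations and cubical complexes. In §5 we also recover Mnëv's model of $B\mathrm{PL}_n$. We do not discuss his application to Gauss maps. No result of [M1] is used.

## 2. Standard facts

From [RS] we use the Alexander trick, collars, and the basic properties of links and dual cells in triangulated manifolds. We also use the following.

**(P1)** An order-preserving map $f\colon P\to Q$ of ball complexes is an assembly if, for every $c\in Q$, the polyhedron $|f^{-1}Q_{\le c}|$ is a ball with boundary $|f^{-1}Q_{<c}|$. Indeed, the Alexander trick builds a realization cell by cell.

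**(P2)** A PL map of compact polyhedra can be triangulated. Any two of its triangulations have a common linear subdivision on which it is simplicial. Compatible derived subdivisions identify a simplicial map with the realization of its map of face posets.

**(P3)** The derived neighbourhood of a full subcomplex is a regular neighbourhood. Any two regular neighbourhoods of a subpolyhedron of a compact polyhedron are related by an ambient homeomorphism [RS, Ch. 3]. A subcomplex is *full* if it contains every simplex whose vertices it contains.

**(P4)** A PL map to a finite simplicial complex $Y$ is a bundle if and only if it is trivial over each closed simplex. Concordant bundles are isomorphic, and bundles with fibre $X$ are classified by $[Y,B\mathrm{PL}(X)]$; see [KL].

We apply homotopy terminology to categories through their classifying spaces.

**(H1)** A natural transformation gives a homotopy. A functor $u\colon\mathcal A\to\mathcal B$ is a homotopy equivalence if every comma category $u/b$ is contractible [Q, Theorem A]. By simplicial approximation, every map $S^k\to B\mathcal A$ is homotopic to the realization $|F|$ of a functor $F$ defined on the face poset of a triangulation of $S^k$.

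**(H2)** For a functor $\Phi\colon\mathcal A\to\mathrm{Cat}$, the Grothendieck construction $\int\Phi$ has objects $(a,x)$ with $x\in\Phi(a)$. A morphism $(a,x)\to(b,y)$ consists of morphisms $f\colon a\to b$ and $\Phi(f)x\to y$. There is a natural equivalence $B\int\Phi\simeq\operatorname{hocolim}B\Phi$ [T].

Homotopy colimits preserve $k$-connected maps. Hence, if every $\Phi(a)$ is $(k-1)$-connected, the projection $\int\Phi\to\mathcal A$ is $k$-connected, and every map $S^k\to B\mathcal A$ lifts up to homotopy. Here $(-1)$-connected means nonempty. If every $\Phi(a)$ is contractible, the projection is a homotopy equivalence.

## 3. Ball complexes

### From assemblies to bundles

Let $F\colon\Lambda\to\mathfrak R$ be a functor on a finite poset. Then $\int F$ is a poset: $(\lambda,c)\le(\mu,d)$ if $\lambda\le\mu$ and the image of $c$ in $F(\mu)$ is at most $d$. Let
$$\xi(F)\colon |\textstyle\int F|\to|\Lambda|$$
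be the projection.

**Lemma 1.** *Let $F$ be a chain of assemblies $Q_0\to\dots\to Q_k$, and put $Z=\int F$. There is a homeomorphism $h\colon |Z|\to|Q_k|\times\Delta^k$ over $\Delta^k$ that carries $|Z_{\le(k,c)}|$ onto $\bar c\times\Delta^k$ for each $c\in Q_k$.*

*Proof.* For $k=0$ take the identity. For $k>0$, define $h$ over the face $\Delta^{k-1}$ by induction, followed by any realization of $Q_{k-1}\to Q_k$. We extend it over the sets $|Z_{\le(k,c)}|$ in order of increasing $\dim c$.

The set $|Z_{\le(k,c)}|$ is the cone with apex $(k,c)$ on $|Z_{<(k,c)}|$. The map $h$ already carries the base of this cone onto
$$(\bar c\times\Delta^{k-1})\cup(\partial c\times\Delta^k).$$
Identify $\bar c$ with a simplex by coning a homeomorphism of boundaries, and let $\hat c$ be its centre. The convex polytope $\bar c\times\Delta^k$ is the cone on the displayed set with apex $(\hat c,k)$. Extend $h$ conically. Both apexes lie over the vertex $k$, and both projections are linear on rays. So the extension commutes with the projections. ∎

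Thus $\xi(F)$ is always a bundle with fibre $X$. For $k=1$, the trivialization is the chosen realization over $0$ and the identity over $1$. So transport along an assembly is given, up to isotopy, by any of its realizations.

The bundles attached to the simplices of the nerve of $\mathfrak R$ are compatible with passing to faces. They glue to a bundle over the realization of the nerve formed without degeneracy identifications, which is homotopy equivalent to $B\mathfrak R$. Classifying this bundle gives a map
$$\alpha\colon B\mathfrak R\to B\mathrm{PL}(X)$$
such that $\alpha\circ|F|$ classifies $\xi(F)$.

### From bundles to assemblies

Let $p\colon K\to L$ be a simplicial map of finite complexes that is a bundle with fibre $X$. For $\sigma\in L$, let $K[\sigma]$ be the subcomplex over the closed simplex $\sigma$. Let $K_\sigma$ be the poset of simplices mapped *onto* $\sigma$. By (P2), $|K_\sigma|$ is the fibre over the barycentre of $\sigma$. For $e\in K_\sigma$ and a face $\tau$ of $\sigma$, put
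$$e|\tau=e\cap p^{-1}(\tau)\in K_\tau .$$

A *stratification* $S$ of $X$ will mean either a ball complex on $X$ or the partition $S_\partial=\{\partial X<\operatorname{int}X\}$, with $\partial X$ omitted if it is empty. In either case, the closure $\bar s$ of a stratum is a manifold whose boundary is the union of the strata below $s$.

Call $\kappa\colon K[\sigma]\to S$ a *labelling* if some trivialization $|K[\sigma]|\cong X\times\sigma$ carries each open simplex $e$ into $\kappa(e)\times\sigma$. A labelling is order-preserving and restricts to a labelling over every face of $\sigma$. Define the poset
$$D(\sigma,\kappa)=\{(e,s)\in K_\sigma^{\mathrm{op}}\times S:\ \kappa(e)\le s\}.$$
It describes the dual cells of the fibre, cut by the strata.

**Lemma 2.**

(i) *$D(\sigma,\kappa)$ is a ball complex on $|K_\sigma|\cong X$. Its open cell $(e,s)$ is the union of the open simplices $e_0\subset\dots\subset e_m$ of $|K_\sigma|$ with $e_0=e$ and $\kappa(e_m)=s$. In particular, this cell lies in the stratum $s$.*

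(ii) *For a face $\tau$ of $\sigma$, the map $(e,s)\mapsto(e|\tau,s)$ is an assembly $D(\sigma,\kappa)\to D(\tau,\kappa)$.*

*Proof.* Fix $s\in S$. The subcomplex $W=\kappa^{-1}(S_{\le s})$ triangulates the manifold $\bar s\times\sigma$. For $e\in W\cap K_\sigma$,
$$e\in\partial W\iff\kappa(e)<s. \tag{1}$$

(i) The union of the proposed cells indexed by $(e',s')\le(e,s)$ is $|W_{\ge e}|$, the dual cell of $e$ in $W$. This is the cone on the barycentrically subdivided link of $e$, so it is a ball. Its boundary is the base of the cone, together with the dual cell of $e$ in $\partial W$ if $e\in\partial W$. By (1), its interior is exactly the proposed open cell $(e,s)$.

(ii) We may assume that $\tau$ has codimension one in $\sigma$. We verify (P1) at a cell $(a,s)$ of $D(\tau,\kappa)$. The preimage of the closed cell is $|A|$, where
$$A=\{e\in W\cap K_\sigma:\ e\supset a\}.$$
The preimage of its boundary consists of the chains $e_0\subset\dots\subset e_m$ in $A$ such that
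$$e_0|\tau\ne a\quad\text{or}\quad\kappa(e_m)<s. \tag{2}$$

Let $N$ be the link of $a$ in $W$, whose face poset is $W_{>a}$. Let $N_0$ be the link of $a$ in $W\cap K[\tau]$. It is the full subcomplex of $N$ spanned by the vertices over $\tau$. A simplex of $W$ containing $a$ maps onto either $\tau$ or $\sigma$, so $A=N\setminus N_0$ as a poset.

It follows that $|A|$ is the closure of the complement of the derived neighbourhood of $N_0$ in $N$. Its frontier consists of the chains that can be extended downwards into $N_0$. These are the chains with $e_0|\tau\ne a$.

Now $\bar s\times\tau$ is a codimension-zero submanifold of $\partial W$. Hence $N$ is a ball, and $N_0$ is either $\partial N$ or a ball of full dimension in $\partial N$. In both cases $(N,N_0)$ is homeomorphic to the pair formed by the cone on $N_0$ and its base. By (P3), $|A|$ is homeomorphic to a smaller copy of that cone, so it is a ball of the same dimension as $N$.

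The boundary of this ball is its frontier together with $|A|\cap\partial N$. By (1), this is precisely the set described by (2). ∎

The fibrewise boundary of $p$ is a subcomplex of $K$, so there is a canonical labelling $\kappa_\partial$ by $S_\partial$ over every simplex. Lemma 2 gives a functor
$$D_p\colon L^{\mathrm{op}}\to\mathfrak R,\qquad D_p(\sigma)=D(\sigma,\kappa_\partial),$$
and hence a map $|D_p|$ from $|L^{\mathrm{op}}|=|L|$ to $B\mathfrak R$. For closed $X$ we simply have $D_p(\sigma)=K_\sigma^{\mathrm{op}}$.

### The two constructions are inverse

**Lemma 3.**

(a) *The bundle $\xi(D_p)$ is isomorphic to $p$.*

(b) *The homotopy class of $|D_p|$ depends only on the isomorphism class of the bundle, and not on its triangulation.*

(c) *Let $F\colon\Lambda\to\mathfrak R$ be a functor on a finite poset. Let $p$ be $\xi(F)$, triangulated by the order complexes. Then $|D_p|\simeq|F|$.*

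*Proof.* (a) Let $E=|K|$, and let $E^\partial$ be its fibrewise boundary. Directly from the definitions,
$$\textstyle\int D_p=\{(e,s)\in K^{\mathrm{op}}\times S_\partial:\ \kappa_\partial(e)\le s\}.$$
Its realization over $|L|$ is $E$ with an external collar $E^\partial\times I$ attached along $E^\partial\times\{0\}$. Letting the length of the collar shrink to zero gives a concordance to $E$, namely
$$(E\times I)\cup\{(y,t,r)\in E^\partial\times I\times I:\ t\le r\}\longrightarrow |L|\times I,$$
where $r$ is the concordance parameter. This is a bundle because $\partial X$ has a collar in $X$.

(b) By (P2) it suffices to compare $p\colon K\to L$ with a linear subdivision $p'\colon K'\to L'$. Choose interior points $\hat e$ and $\hat\sigma$ of the simplices of $K$ and $L$ such that $p(\hat e)=\widehat{p(e)}$.

Triangulate the two ends of $p\times\mathrm{id}_I$ by $p$ and $p'$. Then cone the prisms $e\times I$ and $\sigma\times I$ from $(\hat e,\frac12)$ and $(\hat\sigma,\frac12)$, in order of increasing dimension. The result is a simplicial bundle $q$ over $|L|\times I$, and $|D_q|$ is the required homotopy.

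(c) Here $K$ and $L$ are the complexes of chains in $\int F$ and $\Lambda$. Put
$$\Gamma=\{(\sigma,\lambda)\in L^{\mathrm{op}}\times\Lambda:\ \max\sigma\le\lambda\}.$$
For $(\sigma,\lambda)\in\Gamma$, define $\kappa_\lambda\colon K[\sigma]\to F(\lambda)$ by sending a chain with top element $(\mu,c)$ to the image of $c$ in $F(\lambda)$. This is a labelling: use the trivialization of Lemma 1, followed by a realization of $F(\max\sigma)\to F(\lambda)$. Set
$$M(\sigma,\lambda)=D(\sigma,\kappa_\lambda).$$

Given $(\sigma,\lambda)\le(\tau,\mu)$, let $f\colon F(\lambda)\to F(\mu)$ be the corresponding assembly. The map $(e,c)\mapsto(e|\tau,f(c))$ factors as
$$M(\sigma,\lambda)\to M(\tau,\lambda)\to M(\tau,\mu).$$
The first arrow is an assembly by Lemma 2(ii). By Lemma 2(i), the second is realized by the identity of $|K_\tau|$. So $M$ is a functor $\Gamma\to\mathfrak R$.

For a cell $c$, let $[c]\in S_\partial$ record whether it lies in the boundary or the interior. Assemblies preserve $[c]$, so the maps
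$$F(\lambda)\longleftarrow M(\sigma,\lambda)\longrightarrow D_p(\sigma) \tag{3}$$
sending $(e,c)$ to $c$ and to $(e,[c])$ are natural in $(\sigma,\lambda)$. By Lemma 2(i), both are assemblies. The left one is realized by the trivialization of the fibre, and the right one by the identity of $|K_\sigma|$.

Let $u\colon\Gamma\to\Lambda$ and $v\colon\Gamma\to L^{\mathrm{op}}$ be the projections. Then (3) gives
$$|F|\circ|u|\simeq|D_p|\circ|v|.$$
It remains to show that $|u|$ and $|v|$ are homotopic homotopy equivalences, where we identify $|L^{\mathrm{op}}|$ with $|\Lambda|$.

Both maps carry a simplex with top vertex $(\sigma,\lambda)$ into the cone $|\Lambda_{\le\lambda}|$. They are therefore homotopic, by induction over skeleta. Moreover, the inequalities $(\sigma,\mu)\le(\sigma,\lambda)$ deform $u^{-1}(\Lambda_{\le\lambda})$ onto the barycentric subdivision of that cone. So $u$ is a homotopy equivalence by (H1). ∎

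### Proof of Theorem A

By (P4) and Lemma 3(a), $\alpha$ is surjective on free homotopy classes of maps from $S^k$. By (H1) and Lemma 3(b,c), it is injective on them. In particular $B\mathfrak R$ is connected.

We check that $\alpha$ is onto $\pi_1B\mathrm{PL}(X)=\pi_0\mathrm{PL}(X)$. Fix a ball complex $Q$ on $X$ and a homeomorphism $g$ of $X$. Let $R$ be a common subdivision of $Q$ and $g^{-1}Q$. The identity and $g$ realize two assemblies $R\to Q$, which form a loop with monodromy $g$.

Consequently the image of $\pi_k(\alpha)$ is invariant under $\pi_1B\mathrm{PL}(X)$. It meets every orbit, so it is the whole group. The kernel of $\pi_k(\alpha)$ is trivial, because a freely null-homotopic sphere is trivial in $\pi_k$. Whitehead's theorem completes the proof. ∎

## 4. Triangulations

Barycentric subdivision does not take assemblies to assemblies, so Theorem B needs a further argument. We show that triangulating a ball complex is a contractible choice.

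Call an assembly $K\to Q$ *full* if $K$ is simplicial and the preimage of every subcomplex of $Q$ is a full subcomplex of $K$. Let $\mathcal F(Q)$ be the category whose objects are the full assemblies $K\to Q$ and whose morphisms are all assemblies over $Q$. It contains the barycentric subdivision $\operatorname{sd}Q\to Q$. Composition with an assembly $P\to Q$ gives a functor $\mathcal F(P)\to\mathcal F(Q)$, so $\mathcal F$ is a functor $\mathfrak R\to\mathrm{Cat}$.

A *bisection* of a ball complex $Q$ is a subdivision $R$ that replaces a single cell $c$ by three cells $c_-,c_0,c_+$. We require that, up to a homeomorphism of $\bar c$, these arise by cutting the interior of a convex polytope with a hyperplane. Compare the elementary subdivisions of [K].

The *hemispheres* $H_\pm=\bar c_\pm\cap\partial c$ are subcomplexes of $Q$. They are balls with union $\partial c$ and common boundary $\Sigma=\partial c_0$. Together with $Q$ and $c$, they determine the face poset of $R$.

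**Lemma 4.** *Let $P$ subdivide a ball complex $Q$ on any compact polyhedron. Then some finite sequence of bisections turns $Q$ into a subdivision of $P$.*

*Proof.* Induct on the number of cells of $Q$. Let $c$ be a maximal cell, and identify $\bar c$ with a simplex. Choose finitely many hyperplanes that cut $\bar c$ into a convex cell complex $C$ subdividing $P$ there. By induction and the existence of common subdivisions, we can bisect $Q\setminus\{c\}$ until it subdivides $P$ on the complement of $c$, and also subdivides $C$ on $\partial c$.

Now take the hyperplanes one at a time. For each, cut the cells inside $c$ that it crosses, in order of increasing dimension. When a cell is cut, its boundary is already subdivided along that hyperplane. So each cut is a bisection. ∎

The next lemma makes one bisection in all full triangulations at once.

**Lemma 5.** *Let $R\to Q$ be a bisection in $\mathfrak R$. There is a functor $\mathcal F(Q)\to\mathfrak R$, written $K\mapsto K^\#$, with natural assemblies $K\leftarrow K^\#\to R$ over $Q$.*

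*Proof.* A real function $u$ that is linear on the simplices of a complex $J$ *cuts* $J$ into a convex cell complex. Its open cells are the nonempty sets
$$(j,\varepsilon)=j\cap\{\operatorname{sign}u=\varepsilon\},$$
where $j$ is an open simplex and $\varepsilon\in\{-,0,+\}$. The face poset depends only on the signs of $u$ at the vertices.

Let $K$ be a triangulation in which $H_-$ and $\Sigma$ are full subcomplexes. For $\delta>0$, define $u_K$ linearly on simplices by giving it the value

- $0$ at the vertices of $\Sigma$,
- $-\delta$ at the other vertices of $H_-$,
- $1$ at all remaining vertices.

Let $K^\#$ be $K$ cut by $u_K$. Its face poset does not depend on $\delta$.

We need the following simple case of the uniqueness of relative regular neighbourhoods [C2].

*Claim. Let $K$ and $K'$ be two such triangulations of the same polyhedron. For small $\delta$, there is a homeomorphism $h$ preserving every simplex of $K$ and of $K'$ such that $\operatorname{sign}(u_{K'}\circ h)=\operatorname{sign}u_K$.*

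To prove it, take a common linear subdivision $J$. Both functions are linear on its simplices. Both vanish on $\Sigma$. Both are negative on $H_-\setminus\Sigma$, because $\Sigma$ is full. For small $\delta$, both are positive at the finitely many vertices of $J$ outside $H_-$, because $H_-$ is full. So the two cuts of $J$ have the same face poset. A homeomorphism matching corresponding cells proves the claim.

Now let $f\colon K\to K'$ be a morphism of $\mathcal F(Q)$, and use a realization to regard $K$ as a subdivision of $K'$. By the claim,
$$f^\#(j,\varepsilon)=(f(j),\varepsilon)$$
is an assembly $K^\#\to K'^\#$. This defines the functor, and $(j,\varepsilon)\mapsto j$ is a natural assembly $K^\#\to K$.

Define $K^\#\to R$ by sending $(j,\varepsilon)$ to $c_\varepsilon$ if $j$ maps to $c$, and to the image of $j$ in $Q$ otherwise. This is natural and lies over $Q$. To see that it is an assembly, regard $K$ as a subdivision of $Q$. By the Alexander trick we can identify
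$$(\bar c;\,H_-,H_+)=(\Sigma*[v_-,v_+];\ \Sigma*v_-,\ \Sigma*v_+).$$
Triangulate $\bar c$ by the join $K'$ of a triangulation of $\Sigma$ with the edge $[v_-,v_+]$. Both $H_-$ and $\Sigma$ are full in $K'$. The zero set of $u_{K'}$ is $\Sigma*v_0$ for an interior point $v_0$ of the edge, so the sign of $u_{K'}$ bisects $c$ with hemispheres $H_\pm$.

By the claim applied on $\bar c$, the sign of $u_K$ does the same. The resulting bisection of $Q$ has face poset $R$, and $K^\#$ subdivides it. ∎

**Proposition 6.** *The category $\mathcal F(Q)$ is contractible for every $Q\in\mathfrak R$.*

*Proof.* All these categories are nonempty. Suppose they are all $(k-1)$-connected, and let $z\colon S^k\to B\mathcal F(Q)$ be a map. We show that $z$ is null-homotopic.

First let $R\to Q$ be a bisection. Let $\mathcal G$ be the Grothendieck construction of $K\mapsto\mathcal F(K^\#)$ over $\mathcal F(Q)$. Its objects are pairs $(K,\,J\to K^\#)$. By (H2), $z$ lifts up to homotopy to $B\mathcal G$.

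Sending such a pair to $J\to K^\#\to R$ defines a functor $\mathcal G\to\mathcal F(R)$. The assemblies $J\to K^\#\to K$ form a natural transformation from the composite
$$\mathcal G\to\mathcal F(R)\to\mathcal F(Q)$$
to the projection. Hence $z$ lifts up to homotopy to $B\mathcal F(R)$.

By Lemma 4, repeating this step lifts $z$ to $B\mathcal F(R')$ for a subdivision $R'$ of $\operatorname{sd}Q$. The assemblies $J\to R'\to\operatorname{sd}Q$ form a natural transformation from $\mathcal F(R')\to\mathcal F(Q)$ to the constant functor at $\operatorname{sd}Q$. So $z$ is null-homotopic. ∎

### Proof of Theorem B

Let $\mathcal E=\int\mathcal F$, the category of all full assemblies $K\to Q$. Let $\mathcal E'$ be its part over $\mathfrak T$. By Proposition 6 and (H2), the projections $\mathcal E\to\mathfrak R$ and $\mathcal E'\to\mathfrak T$ are homotopy equivalences. Consider
$$\mathcal E'\xrightarrow{\ j\ }\mathcal E\xrightarrow{\ s\ }\mathfrak T\xrightarrow{\ i\ }\mathfrak R,$$
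where $i$ and $j$ are the inclusions and $s(K\to Q)=K$.

The assemblies $K\to Q$ give natural transformations from $is$ and $sj$ to the two projections. Thus $is$ and $sj$ are homotopy equivalences. It follows that $s$ has both a left and a right homotopy inverse. So $s$ is a homotopy equivalence, and therefore so is $i$. Theorem A now gives Theorem B. ∎

## 5. Two complements

### Proof of Theorem B′

Call an assembly $R\to Q$ *good* if, for every functor $F\colon\mathcal A\to\mathfrak R/Q$, there exist

- a functor $\pi\colon\mathcal A'\to\mathcal A$ that is a homotopy equivalence,
- a functor $F'\colon\mathcal A'\to\mathfrak R/R$,
- a natural transformation $F'\to F\pi$ over $Q$.

Bisections are good. Indeed, take $\mathcal A'$ to be the Grothendieck construction of $a\mapsto\mathcal F(F(a))$, put $F'(a,K)=K^\#$, and apply Lemma 5 and Proposition 6. Composites of good assemblies are good. If a composite $R'\to R\to Q$ is good, then so is $R\to Q$. By Lemma 4, every assembly is therefore good.

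The categories $\mathcal C/Q$ are nonempty by hypothesis. Suppose they are all $(k-1)$-connected. Given $Q$, choose an assembly $R\to Q$ with $R\in\mathcal C$. Apply goodness to the inclusion $F\colon\mathcal C/Q\to\mathfrak R/Q$.

Let $\mathcal A''$ be the Grothendieck construction of $a\mapsto\mathcal C/F'(a)$ over $\mathcal A'$. The composite $\mathcal A''\to\mathcal A'\to\mathcal C/Q$ is $k$-connected by (H2). It is also null-homotopic, because an object $(a,\,C\to F'(a))$ gives a natural zigzag
$$\pi(a)\leftarrow C\to R$$
in $\mathcal C/Q$. Hence $\mathcal C/Q$ is $k$-connected.

By induction every $\mathcal C/Q$ is contractible. Now (H1) and Theorem A give the result. ∎

### Mnëv's model of $B\mathrm{PL}_n$

Let $\mathfrak R_n$ be the category of ball complexes on $S^n$ with a marked $n$-cell, and assemblies preserving the mark. The proof in §3 applies to bundles with fibre the pair $(S^n,\infty)$, with the following additions.

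- For a functor $F\colon\Lambda\to\mathfrak R_n$ with marked cells $q_\lambda$, the map $\lambda\mapsto(\lambda,q_\lambda)$ gives a section of $\xi(F)$. In Lemma 1, choose realizations that preserve the centres of the marked cells. The trivializations then make this section constant.
- Triangulate bundles so that the section is a subcomplex. Its simplex $e_\sigma$ over $\sigma$ is an $n$-cell of $D_p(\sigma)=K_\sigma^{\mathrm{op}}$. Mark this cell. Since $e_\sigma|\tau=e_\tau$, the functor $D_p$ takes values in $\mathfrak R_n$. The constructions in Lemma 3(a,b) respect the section.
- In Lemma 3(c), mark the cell $(e_\sigma,q_\lambda)$ of $M(\sigma,\lambda)$. The transition maps of $M$ and both arrows in (3) preserve the marks.
- In the argument for $\pi_1$, take a common subdivision that is a triangulation with $\infty$ as a vertex. Merge the open star of $\infty$ into a single marked cell.

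This proves $B\mathfrak R_n\simeq B\mathrm{PL}(S^n,\infty)$. By Kuiper and Lashof [KL], the latter space is equivalent to $B\mathrm{PL}_n$, the classifying space of $n$-dimensional PL microbundles. We thus recover [M1, Theorem C].
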